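# A Solvable Symmetry-Breaking Transition of Vortex Number in Binary Countersuperflow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of alternating current (AC) countersuperflow have shown that two identical superfluids can settle into states with different numbers of vortices. We prove that such a transition occurs in the two-component Gross-Pitaevskii equation with weak number-conserving dissipation, in the weakly nonlinear regime. We obtain the critical frequency and the order parameter in closed form, and the critical exponent is exactly $1/2$. Further into the broken phase the asymmetry is complete: one component carries $2M^2$ vortices for all time and the other carries none, where $M$ is any odd integer. The particle numbers are equal throughout, and the intercomponent coupling is far below the miscibility threshold. The transition occurs where the friction on a travelling wave pattern starts to decrease with its momentum. In this model it also occurs in direct current (DC) counterflow.

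---

A fluid driven past an instability often selects a state with less symmetry than the forcing. In a quantum fluid the loss of symmetry can be recorded by an integer, the number of quantized vortices. Binary Bose-Einstein condensates are well suited to this question, because their two components can be made identical and then driven in opposite directions.

Such a countersuperflow becomes unstable above a critical relative velocity [1]. The components exchange momentum and form solitons, which have been observed in elongated condensates [2]. In higher dimensions the instability nucleates vortices [3]. The momentum gained by one component is lost by the other, and DC simulations produce equal vortex numbers.

Yang, Tsubota and Zeng [4] found that AC counterflow behaves differently. In holographic and Gross-Pitaevskii simulations, the time-averaged vortex numbers $N_1$ and $N_2$ separate above a critical coupling and frequency. The order parameter $|N_1-N_2|/(N_1+N_2)$ rises continuously, with fitted exponents $0.507\pm0.027$ and $0.475\pm0.031$. They attributed the effect to solitons that share the exchanged momentum with the vortices, and they found it only under AC driving. Their evidence is numerical, and we know of no derivation of the transition. Here we give one, in a regime where the full field equation can be controlled for all time.

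We set $\hbar=m=1$ and consider

$$
\begin{aligned}
i\partial_t\Psi_j={}&\Big(-\tfrac12\nabla^2+g|\Psi_j|^2+g_{12}|\Psi_{3-j}|^2-\mathbf u_j\cdot\mathbf p\Big)\Psi_j\\
&-i\Big(-\tfrac\gamma2\nabla^2+\zeta|\Psi_j|^2-\Gamma_j\Big)\Psi_j,
\qquad \mathbf u_j=(-1)^{j-1}U\cos(\Omega t)\,\hat{\mathbf x}.
\end{aligned}\tag{1}
$$

The first line and the drive are those of Ref. [4]. The second line adds energy relaxation $\gamma$, two-body loss $\zeta$ and a uniform gain, as in complex Ginzburg-Landau models [5]. The gain $\Gamma_j=\langle\frac\gamma2|\nabla\Psi_j|^2+\zeta|\Psi_j|^4\rangle$ keeps both mean densities $\langle|\Psi_j|^2\rangle$ equal to 1. Equation (1) is invariant under exchange of the components combined with $x\to-x$.

The boundary conditions are periodic. The cell is a nearly square rhombus, with the flow along a diagonal, so the allowed wave vectors are

$$
\mathbb L=\{(\alpha m,\beta l):\ m,l\in\mathbb Z,\ m+l\text{ even}\}.
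$$

We take $w=\beta^2/(\alpha^2+\beta^2)$ to be any irrational number in $(0.49,0.51)$. Fix an odd integer $M\ge1$, and put $\mathbf q_\pm=(q_x,\pm q_y)=M(\alpha,\pm\beta)$ and $E=|\mathbf q_\pm|^2/2$.

Near $\Omega=2E$ the drive scatters one particle from each condensate into the momenta $\mathbf q_\pm$ and $-\mathbf q_\pm$. The resulting patterns have the form

$$
\psi_f=\sqrt{1-f}+\sqrt{2f}\,e^{iq_xx}\cos q_yy,\tag{2}
$$

where $f$ is the scattered fraction. Interference of three waves is a known source of vortex lattices [6]. The pattern (2) has no zeros for $f<1/3$, and it has $M^2$ vortex-antivortex pairs for $1/3<f<1$.

We use the dimensionless parameters

$$
A=\frac{2q_xU}{\Omega},\quad \xi=\frac{\gamma E}{\zeta},\quad G=\frac{g_{12}}{\zeta},\quad \eta=\frac{\zeta}{g},\quad \sigma=\frac{2E+2g-\Omega}{3g}.
$$

We also write $B=\frac23(1+\xi)$ and $K=GJ_1(A)$, where $J_n$ is the Bessel function. Define

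$$
\sigma_{c}=\frac{1+B-\sqrt{1-B+B^2}}{3},\qquad \sigma_+=\frac{1+B+\sqrt{1-B+B^2}}{3},
$$

$$
f_{1}=\sigma+s,\quad f_2=\sigma-s,\qquad
s=\begin{cases}0,&\sigma<\sigma_c,\\ \sqrt{3(\sigma-\sigma_c)(\sigma_+-\sigma)},&\sigma_c<\sigma<\sigma_+.\end{cases}\tag{3}
$$

**Theorem.** *Fix the cell, $M$, $A$, $G>0$, $0<\xi\le1$ and $\sigma\neq\sigma_c$. Suppose that*

$$
0<f_2\le f_1\le\tfrac25,\qquad 3f_1<4f_2,\qquad K>\tfrac32(B-\sigma).\tag{4}
$$

*Given $\varepsilon>0$, take $\eta>0$ sufficiently small, and then $g>0$ sufficiently small. There is a nonempty open set of normalized initial data in the Sobolev space $H^4$ whose solutions of Eq. (1) stay within $\varepsilon$ in $C^1$ of*

$$
(\Psi_1,\Psi_2)=(\psi_{f_1},\bar\psi_{f_2})
$$

*for all $t\ge0$, up to a phase and a translation of each component. The same holds with $f_1$ and $f_2$ interchanged.*

*If $f_j\ne1/3$ and $\varepsilon$ is small, component $j$ has at every instant exactly $2M^2$ vortices when $f_j>1/3$, and none when $f_j<1/3$.*

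The proof is in the Supplementary Material and allows perturbations in every Fourier mode. It also shows that for $\sigma>\sigma_c$ the symmetric state $f_1=f_2=\sigma$ still exists in the time-averaged equation but is linearly unstable. The symmetry therefore breaks when the frequency falls below

$$
\Omega_c=2E+g\Big(1-B+\sqrt{1-B+B^2}\Big).\tag{5}
$$

As an example, take $\xi=19/32$, $\Omega=2E+31g/32$ and $K>69/64$. Then $f_1=3/8$ and $f_2=5/16$, so the vortex numbers are $(2M^2,0)$ or $(0,2M^2)$.

An exact count is an integer and can only jump. A count by phase winding on a grid misses pairs that lie in one grid cell, so its average can vary continuously. Let $\bar N_j$ be the count on cells of a quarter wavelength, averaged over cell positions. As $\varepsilon\to0$,

$$
\bar N_j\to\frac{8M^2}{\pi}Y(f_j),\qquad Y(f)=\arccos\sqrt{\frac{1-f}{2f}},
$$

with $Y=0$ for $f\le1/3$. The order parameter of Ref. [4], formed from this count, becomes

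$$
\Delta=\frac{Y(f_1)-Y(f_2)}{Y(f_1)+Y(f_2)}.\tag{6}
$$

For $1/2<\xi\le3/4$ and $K>3B/2$ we obtain the following phase diagram, where $\sigma_v=\big(3B+4-\sqrt{9B^2-12B+12}\big)/12$.

| Detuning | Exact vortex numbers | $\Delta$ |
|---|---|---|
| $0<\sigma<1/3$ | $(0,0)$ | undefined |
| $1/3<\sigma<\sigma_c$ | $(2M^2,2M^2)$, equal pair separations | $0$ |
| $\sigma_c<\sigma<\sigma_v$ | $(2M^2,2M^2)$, unequal pair separations | rises from $0$ to $1$ |
| $\sigma>\sigma_v$, while (4) holds | $(2M^2,0)$ or $(0,2M^2)$ | $1$ |

Just below the critical frequency,

$$
\Delta\simeq\frac{Y'(\sigma_c)}{Y(\sigma_c)}\left[\frac{2\sqrt{1-B+B^2}}{3}\;\frac{\Omega_c-\Omega}{g}\right]^{1/2}.\tag{7}
$$

The exponent of this limiting curve is exactly $1/2$. The momentum imbalance $q_x(f_1-f_2)$, which involves no grid, has the same exponent. For $\xi=1/2$ we have $\sigma_v=\sigma_c=1/3$, and the exact counts separate at the critical point itself.

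The mechanism is visible in the leading-order equations for the fractions and the relative phase $\varphi$ of the two patterns:

$$
\frac{df_j}{dt}=\zeta\big[2K\Pi\sin\varphi-D(f_j)\big],\qquad
\frac{d\varphi}{dt}=3g\Big(\sigma-\frac{f_1+f_2}{2}\Big).\tag{8}
$$

Here $\Pi=\sqrt{f_1f_2(1-f_1)(1-f_2)}$, and the friction is

$$
D(f)=3f(1-f)(B-f).
$$

The pumping term is the same for both components, which expresses equal momentum exchange. Phase locking fixes $f_1+f_2$. A steady state therefore requires equal friction, $D(f_1)=D(f_2)$, and this need not mean equal momentum.

The friction has a maximum at $f=\sigma_c$. Beyond it, a component that gains momentum loses it more slowly, so a small imbalance grows until the two components lie on opposite sides of the maximum. The same feedback produces domains in conductors with negative differential resistance [7]. The vortex-free component keeps its momentum in deep travelling density dips, which play the role assigned to solitons in Ref. [4].

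Two conditions found in the simulations are not needed here. First, the Gross-Pitaevskii transition of Ref. [4] lies at about $0.855$ of the miscibility threshold, whereas our ratio $g_{12}/g=\eta G$ is arbitrarily small. The coupling only has to overcome the friction. Second, the theorem also holds for the DC drive $\mathbf u_j=(-1)^{j-1}U\hat{\mathbf x}$, with $\Omega$ replaced by $2q_xU$ and $K$ by $G$. Our dissipation relaxes each component toward its own imposed flow, so this does not conflict with the DC simulations of Ref. [4].

In summary, we have derived vortex-number symmetry breaking from a field equation, with an explicit phase boundary, an exact exponent and stable states of complete asymmetry. The result does not cover the holographic model, the undamped equation or the turbulent regime of Ref. [4]. Our healing length exceeds the pattern wavelength, and our broken phase lies on the low-frequency side of the transition. The smallness thresholds are not explicit and may depend on $M$. Stability is local, so we do not determine which state grows from noise on a uniform background. Whether a maximum of the friction also governs the turbulent transition could be tested by measuring the momentum loss of each component in those simulations.

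## Supplementary Material

We first average over the fast oscillations and show that stable states of the averaged equation trap solutions of Eq. (1) for all time. We then derive the equations for the three-wave states and bound the frequencies and damping rates of all other modes. Next we prove existence and stability. Finally we count the vortices and treat DC counterflow.

The averaging step adapts the method of Huang, Kuksin and Maiocchi [8]. The splitting of resonances on irrational tori is known [9], as is resonant exchange among a few modes of coupled Schrödinger equations [10].

### 1. Resonant averaging

Put $X(t)=(U/\Omega)\sin\Omega t$ and $\Psi_j(\mathbf r,t)=\Phi_j(\mathbf r+(-1)^{j-1}X\hat{\mathbf x},t)$. This removes the term $\mathbf u_j\cdot\mathbf p$. Component 1 now sees $|\Phi_2|^2$ displaced by $2X$, so the Fourier component $\kappa$ of that density is multiplied by

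$$
e^{-2i\kappa_xX}=\sum_nJ_n(A\kappa_x/q_x)\,e^{-in\Omega t}.
$$

Let $e_k=|k|^2/2E$, $\tau=gt$, $\theta=\Omega t/2$ and $\nu=(\Omega-2E)/g=2-3\sigma$. Expand

$$
\Phi_1=\sum_k a_ke^{ik\cdot\mathbf r-ie_k\theta},\qquad \Phi_2=\sum_k b_ke^{ik\cdot\mathbf r-ie_k\theta}.
$$

With a prime denoting $d/d\tau$, the pair $V=(a,b)$ obeys exactly

$$
V'=\mathcal LV+\mathcal N(\theta,V),\qquad \mathcal L=(i\nu/2-\eta\xi)e_k.\tag{S1}
$$

The nonlinearity $\mathcal N$ does not depend on $g$, while $\theta'=\Omega/2g\to\infty$ as $g\to0$.

A scattering $k_1+k_2\to k_3+k_4$ at harmonic $n$ survives averaging when $e_{k_3}+e_{k_4}-e_{k_1}-e_{k_2}=2n$. Write $k_i=(\alpha m_i,\beta l_i)$. Since $\alpha^2/\beta^2$ is irrational, the condition becomes

$$
(m_3-m_1)(m_3-m_2)=(l_3-l_1)(l_3-l_2)=nM^2.\tag{S2}
$$

Three consequences will be used.

* **(R1)** If $n=0$, then $k_3$ is $k_1$, $k_2$, $(k_{1x},k_{2y})$ or $(k_{2x},k_{1y})$.
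* **(R2)** If $k_1,k_2\in M\mathbb L$, then $k_3,k_4\in M\mathbb L$. Indeed, $m_3/M$ and $l_3/M$ are rational roots of monic integer polynomials, so they are integers. Their sum is even because $M$ is odd.
* **(R3)** The sum of $m^2-l^2$ over the two waves is conserved. Hence the averaged equation commutes with multiplying each mode by $e^{i\vartheta(m^2-l^2)}$.

The averaged equation is

$$
a_k'=\mathcal La_k-(i+\eta)S_k(a)-i\eta G\frac{\partial\mathcal W}{\partial\bar a_k}+\eta\,\ell(a)a_k,\tag{S3}
$$

together with the same equation for $b$. Here

$$
S_{k_3}(a)=\sum_{n=0}a_{k_1}a_{k_2}\bar a_{k_4},\qquad
\ell(a)=\sum_k\big(\xi e_k|a_k|^2+\bar a_kS_k\big),
$$

$$
\mathcal W=\sum J_n\!\Big(A\,\frac{k_{3x}-k_{1x}}{q_x}\Big)\,a_{k_1}b_{k_2}\bar a_{k_3}\bar b_{k_4},
$$

and the sums in $S$ and $\mathcal W$ run over resonant quartets. Equation (S3) preserves both normalizations. It commutes with the group $\mathcal G$ generated by the two global phases and common translations.

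**Lemma 1.** *Let $\Sigma$ be a $\mathcal G$-orbit of smooth states that is invariant and exponentially stable in $H^4$ for (S3). For every $\varepsilon>0$ there is $\delta>0$ such that, for all small $g$, solutions of (S1) starting within $\delta$ of $\Sigma$ in $H^4$ stay within $\varepsilon$ of it in $H^3$ for all $\tau\ge0$.*

*Proof.* The space $H^3$ is an algebra on which translations and the free flow are isometries. Thus $\mathcal N$ is bounded and Lipschitz on bounded subsets of $H^3$, uniformly in $\theta$.

If $V$ has finitely many modes, $\mathcal N(\theta,V)$ is an absolutely convergent sum of exponentials in $\theta$. Its mean over a long interval tends to the nonlinearity $\mathcal N_{\rm av}$ of (S3), uniformly in the starting point. By density and the Lipschitz bound, this holds uniformly on compact subsets of $H^3$.

Choose $\delta$ and $\tau_0$ so that averaged solutions $V_{\rm av}$ starting within $\delta$ of $\Sigma$ in $H^4$ stay within $\varepsilon/2$, and are within $\delta/4$ at time $\tau_0$. Their initial data are precompact in $H^3$. The trajectories on $[0,\tau_0]$ are therefore equicontinuous in $H^3$ and have precompact range. Freezing the slow factors on short subintervals gives

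$$
\int_0^\tau e^{(\tau-\tau')\mathcal L}\big[\mathcal N(\theta(\tau'),V_{\rm av})-\mathcal N_{\rm av}(V_{\rm av})\big]d\tau'\longrightarrow0\quad\text{in }H^3
$$

as $g\to0$. The convergence is uniform in $\tau\le\tau_0$, in the initial datum and in the initial value of $\theta$. Duhamel's formula and Gronwall's inequality then give $V-V_{\rm av}\to0$ in $H^3$, with the same uniformity.

Since $\eta\xi>0$, we have $\|e^{\tau\mathcal L}\|_{H^3\to H^{9/2}}\le C\tau^{-3/4}$ on $(0,\tau_0]$. Both solutions are thus bounded in $H^{9/2}$ at time $\tau_0$, and interpolation gives convergence in $H^4$ at that time. For small $g$, $V(\tau_0)$ is within $\delta/2$ of $\Sigma$, and the argument repeats indefinitely. ∎

### 2. Phase-locked three-wave states

Call $a_0$, $a_\pm=a_{\mathbf q_\pm}$, $b_0$ and $b_\pm=b_{-\mathbf q_\pm}$ the active modes, and denote the remaining amplitudes by $z$. Set

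$$
f_{1\pm}=|a_\pm|^2,\quad f_{2\pm}=|b_\pm|^2,\quad f_j=f_{j+}+f_{j-},\quad \varphi_\pm=\arg(a_0b_0\bar a_\pm\bar b_\pm).
$$

Collect these into $I=(f_{1\pm},f_{2\pm},\varphi_\pm)\in\mathbb R^6$.

We use $\mathcal G$ to make $a_0,a_\pm,b_0$ positive, and the normalizations to eliminate $a_0,b_0$. Then $(I,z)$ are local coordinates on the space of orbits. This choice adds to the equation for $z_k$ a real frequency that is affine in $k$ and smooth in $(I,z)$.

The points $(q_x,0)$ and $(0,\pm q_y)$ do not belong to $\mathbb L$, because $M$ is odd. By (R1), two active waves of one component can therefore scatter only into themselves. The quartic form $\sum\bar a_kS_k$ consequently has no terms linear in $z$, and none of type $aa\bar z\bar z$. At $z=0$ we have $S_k=(2-|a_k|^2)a_k$ on the active modes.

The nontrivial intercomponent scatterings within the active modes are the transitions among the pairs $(a_0,b_0)$, $(a_+,b_+)$ and $(a_-,b_-)$. Their weights are $J_1(A)$ for $(a_0,b_0)\leftrightarrow(a_\pm,b_\pm)$ and $J_0(0)=1$ for $(a_+,b_+)\leftrightarrow(a_-,b_-)$. At $z=0$ this gives $G\mathcal W=G+W$, where

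$$
W=2K\sum_\pm\sqrt{(1-f_1)(1-f_2)f_{1\pm}f_{2\pm}}\,\cos\varphi_\pm
+2G\sqrt{f_{1+}f_{2+}f_{1-}f_{2-}}\,\cos(\varphi_+-\varphi_-).
$$

Put $Q_j=(1-f_j)^2+f_{j+}^2+f_{j-}^2$, so that $\ell=\xi f_j+2-Q_j$ at $z=0$. Equation (S3) yields

$$
\begin{aligned}
f_{j\pm}'&=-\eta\frac{\partial W}{\partial\varphi_\pm}-2\eta f_{j\pm}\big[\xi(1-f_j)+Q_j-f_{j\pm}\big]+\dots,\\
\varphi_\pm'&=\sum_{j}\Big(1-f_j-f_{j\pm}+\eta\frac{\partial W}{\partial f_{j\pm}}\Big)-\nu+\dots.
\end{aligned}\tag{S4}
$$

The omitted terms are smooth and $O(\|z\|^2+\eta\|z\|)$.

On states even in $y$ we have $f_{j\pm}=f_j/2$ and $\varphi_\pm=\varphi$. The leading terms of (S4) then reduce to Eq. (8). Its equilibria satisfy $f_1+f_2=2\sigma$ and $D(f_1)=D(f_2)$. For $f_{1,2}=\sigma\pm s$,

$$
D(f_1)-D(f_2)=6s\big[s^2+3\sigma^2-2(1+B)\sigma+B\big]
=6s\big[s^2-3(\sigma-\sigma_c)(\sigma_+-\sigma)\big].
$$

This vanishes for the values in Eq. (3). The phase is determined by

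$$
\sin\varphi=\frac{\sqrt{D(f_1)D(f_2)}}{2K\Pi}=\frac{3}{2K}\sqrt{(B-\sigma)^2-s^2}.
$$

The right side is less than 1 by (4), and we take the solution with $\cos\varphi>0$. Call this equilibrium $I_0$. Direct differentiation gives

$$
D'(f_1)+D'(f_2)=\begin{cases}18(\sigma-\sigma_c)(\sigma-\sigma_+)&\text{on the symmetric branch},\\ 12s^2&\text{on the asymmetric branch}.\end{cases}\tag{S5}
$$

Thus the sum is positive for every state in the theorem, and negative for the symmetric state when $\sigma_c<\sigma\le2/5$.

### 3. Frequencies and damping of the other modes

At $I_0$, rule (R1) shows that the part of $S_k$ linear in $z$ is $2z_k$. When $|k_y|=q_y$ there is an additional term $f_jz_{(k_x,-k_y)}$. The eigenvalues are therefore $2+\epsilon f_j$, where $\epsilon=\pm1$ for the even and odd combinations with $|k_y|=q_y$, and $\epsilon=0$ otherwise.

At $\eta=0$, the mode $a_0$ has frequency $1+f_1$. The modes $a_\pm$ have frequency $1+f_1+v$, where $v=\frac34(f_2-f_1)$. In our coordinates the other modes of component 1 thus have frequencies $\omega_k$ and damping rates $\eta r_k$ given by

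$$
\omega_k=1-f_1-\frac\nu2e_k-v\frac{k_x}{q_x}+\epsilon f_1,\qquad
r_k=\xi(e_k-f_1)+Q_1+\epsilon f_1.
$$

For component 2, interchange $f_1$ and $f_2$ and reverse $k_x$.

Every one of these modes is damped:

$$
r_k\ge Q_j-f_j=1-3f_j+\tfrac32f_j^2\ge\tfrac1{25}.\tag{S6}
$$

For $\epsilon\ne-1$ this follows from $\xi\le1$. For $\epsilon=-1$ it follows from $e_k\ge w>f_j$.

Condition (4) implies $s<1/20$, $\sigma+s\le2/5$, $|v|=3s/2$ and $\nu/2=1-3\sigma/2\ge2/5$. We divide the inactive modes into three classes.

**Class $\mathcal D$** consists of the modes in $M\mathbb L$ with $|k_x|/q_x=|k_y|/q_y=p$. For $p=1$, the frequencies in component $j$ are

$$
\tfrac32f_{3-j}\in\big[\tfrac32f_2,\tfrac35\big],\qquad \tfrac32f_{3-j}-2f_j\in\big(-\tfrac76f_2,0\big).
$$

For $p\ge2$,

$$
\omega_k\le1-\sigma+s-(1-\tfrac32\sigma)p^2+\tfrac32sp\le-3+5\sigma+4s\le-1.
$$

**Class $\mathcal O$** consists of the remaining modes in $M\mathbb L$. The modes $(\pm2q_x,0)$ and $(0,\pm2q_y)$ have $e_k>1.96$, so

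$$
\omega_k\le-0.96+1.94\sigma+4s<-0.08.
$$

All others have $\rho^2=(k_x/q_x)^2+(k_y/q_y)^2\ge10$, so

$$
\omega_k\le1-0.196\rho^2+0.075\rho<-0.7.
$$

**Class $\mathcal C$** consists of the modes outside $M\mathbb L$. We need no information on their frequencies.

These bounds give the following separation property.

**(N)** Within each of $\mathcal D$ and $\mathcal O$, the three sets $\{\omega_k\}$, $\{-\omega_k\}$ and $\{0\}$ lie at positive distance from one another. Moreover, $|\omega_k|$ is comparable to $e_k$.

### 4. Existence and stability

**Lemma 2.** *For small $\eta>0$, Eq. (S3) has in the coordinates $(I,z)$ a smooth equilibrium $(I_0,0)+O(\eta)$. It is exponentially stable in $H^4$ if $D'(f_1)+D'(f_2)>0$, and linearly unstable if this sum is negative.*

*Proof. The reduced matrix.* Reflection in $y$ splits the linearization of (S4) into two sectors. The even sector has variables $(f_1,f_2,\varphi)$. The odd sector has variables $(f_{1+}-f_{1-},\,f_{2+}-f_{2-},\,\frac12(\varphi_+-\varphi_-))$. At any even state within $O(\eta)$ of $(I_0,0)$, the derivative with respect to $I$ in either sector is

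$$
R=\begin{pmatrix}
\eta(P_1-d_1)&\eta P_2&\eta F\\
\eta P_1&\eta(P_2-d_2)&\eta F\\
-\chi+O(\eta)&-\chi+O(\eta)&-\eta(P_1+P_2)
\end{pmatrix}+O(\eta^2).\tag{S7}
$$

Here $-P_j$ is the mixed derivative of $W$ with respect to the $j$th and third variables. The other coefficients are as follows.

| Sector | $\chi$ | $F$ | $d_j$ |
|---|---|---|---|
| even | $3/2$ | $2K\Pi\cos\varphi$ | $D'(f_j)$ |
| odd | $1/2$ | $2K\Pi\cos\varphi+2Gf_1f_2$ | $2[\xi(1-f_j)+Q_j-f_j]$ |

In both sectors $F>0$. Put $d=d_1+d_2$, which is positive in the odd sector by (S6). For any matrix of the form (S7), even with complex error terms,

$$
\det(\lambda-R)=\lambda^3+[\eta d+O(\eta^2)]\lambda^2+[2\eta\chi F+O(\eta^2)]\lambda+\eta^2\chi Fd+O(\eta^3).\tag{S8}
$$

After the substitution $\lambda=\sqrt\eta\,\mu$, the limiting polynomial $\mu^3+2\chi F\mu$ has simple roots. Expanding about them gives

$$
\lambda=-\frac{\eta d}{2}+O(\eta^{3/2}),\qquad
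\lambda=\pm i\sqrt{2\eta\chi F}-\frac{\eta d}{4}+O(\eta^{3/2}).\tag{S9}
$$

*Existence.* By momentum conservation and (R3), the even states supported on the active modes and $\mathcal D$ form an invariant set. We work in this set.

At $\eta=0$, the stationary $z$ equation has the solution $z=0$ for every $I$. Its derivative with respect to $z$ at $I_0$ is $-i\omega_k$. By (N), this is an isomorphism $H^{N+2}\to H^N$ for every $N$. The implicit function theorem gives a smooth solution $z=Z(I,\eta)=O(\eta)$.

Insert $Z$ into (S4) and divide the two equations for $f_j$ by $\eta$. The resulting system is smooth at $\eta=0$ and vanishes at $I_0$. Its Jacobian determinant there is $-\chi Fd\ne0$, in the even sector. A second application of the implicit function theorem gives the equilibrium.

*The full linearization.* We now admit all perturbations. Momentum conservation and (R3) split the linearization into three blocks: the active modes together with $\mathcal D$, the class $\mathcal O$, and the class $\mathcal C$. Each block has the form

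$$
\delta I'=R\,\delta I+\eta C_1(\delta z),\qquad
\delta z'=T\delta z+\eta\big(L_1\delta z+L_2\overline{\delta z}+C_2\,\delta I\big),\tag{S10}
$$

with $\delta I$ absent from the last two. Here $T=-i\tilde\omega_k-\eta r_k$ is diagonal in the basis of Sec. 3. The real frequencies $\tilde\omega_k=\omega_k+O(\eta)(1+|k|)$ still satisfy (N), uniformly for small $\eta$.

The operators $C_1,C_2,L_1,L_2$ are bounded on $L^2$, uniformly in $\eta$. Apart from terms of finite rank, they are time averages of multiplication operators conjugated by isometries. The factor $\eta$ in front of them comes from the explicit factors in (S3) or from the equilibrium value $z=O(\eta)$.

The complex-linear part of a Hamiltonian linearization is skew-Hermitian. The leading dissipative terms are already in $T$, and variations of the coordinate frequencies, of $\ell$ and of $a_0,b_0$ with $\delta z$ contribute $O(\eta^2)$. Together with (S6), this gives

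$$
\mathrm{Re}\,\langle\delta z,(T+\eta L_1)\delta z\rangle\le-\Big(\frac{\eta}{25}-O(\eta^2)\Big)\|\delta z\|^2.\tag{S11}
$$

The full operator is sectorial with compact resolvent. For $d>0$ it therefore suffices to exclude eigenvalues with $\mathrm{Re}\,\lambda\ge0$.

*The block $\mathcal C$.* A term in $L_2$ would describe two waves in $M\mathbb L$ scattering into two waves outside it. Rule (R2) forbids this. Hence $L_2=0$, and (S11) excludes such eigenvalues.

*The other two blocks.* Complexify (S10), treating $z^+=\delta z$ and $z^-=\overline{\delta z}$ as independent, and work in one parity sector. Suppose $\mathrm{Re}\,\lambda\ge0$. By (N), there is a fixed $c>0$ such that $\mathrm{Im}\,\lambda$ lies within $c$ of at most one of the sets $\{-\tilde\omega_k\}$, $\{\tilde\omega_k\}$ and $\{0\}$. There are three cases.

1. If it is within $c$ of $\{-\tilde\omega_k\}$, then $(\lambda-\bar T)^{-1}$ and $(\lambda-R)^{-1}$ are uniformly bounded. Thus $z^-$ and $\delta I$ are $O(\eta)\|z^+\|$. Taking the inner product of the $z^+$ equation with $z^+$ and using (S11) gives
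$$
\mathrm{Re}\,\lambda\,\|z^+\|^2\le\big(-\eta/25+O(\eta^2)\big)\|z^+\|^2.
$$
So $z^+=0$, and the whole eigenvector vanishes.

2. If it is within $c$ of $\{\tilde\omega_k\}$, the same argument applies with $z^+$ and $z^-$ interchanged.

3. Otherwise both $(\lambda-T)^{-1}$ and $(\lambda-\bar T)^{-1}$ are uniformly bounded, so $z^\pm=O(\eta)|\delta I|$. In the block $\mathcal O$ the eigenvector therefore vanishes. In the remaining block, eliminating $z^\pm$ shows that $\lambda$ is an eigenvalue of $R+O(\eta^2)$. This matrix again has the form (S7), so (S9) gives $\mathrm{Re}\,\lambda<0$, a contradiction.

The spectrum thus lies in a half-plane $\mathrm{Re}\,\lambda\le-c'<0$. We use the principle of linearized stability [11]: for a semilinear equation with sectorial linear part and smooth nonlinearity from a fractional power space $X^{1/2}$ to $X$, this spectral condition implies exponential stability in $X^{1/2}$. It applies with $X=H^3$ and $X^{1/2}=H^4$, because our coordinates introduce only first derivatives.

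*Instability.* Suppose $d<0$ in the even sector. For real $0\le\lambda\le C\eta$, the elimination in case 3 produces a real determinant that is continuous in $\lambda$ and has the form (S8). It is negative at $\lambda=0$ and positive at $\lambda=C\eta$ for a large fixed $C$. There is therefore a positive eigenvalue. ∎

By (S5) and Lemma 2, each state in the theorem gives an exponentially stable $\mathcal G$-orbit within $O(\eta)$ of the three-wave pair. Lemma 1 traps solutions of (S1) near this orbit, and $H^3$ embeds in $C^1$. Returning to $\Psi_j$ involves only isometries of $H^3$, which act on the three-wave patterns as translations. The exchange symmetry supplies the state with $f_1$ and $f_2$ interchanged. This proves the first part of the theorem.

### 5. Vortex number and critical exponent

For $f<1/3$ we have $|\psi_f|\ge\sqrt{1-f}-\sqrt{2f}>0$. For $1/3<f\le2/5$, the zeros of $\psi_f$ are

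$$
(q_xx,q_yy)=(\pi,\pm Y),\quad(0,\pi\pm Y)\pmod{2\pi},\qquad 0<Y=Y(f)\le\pi/6.
$$

In these scaled coordinates the Jacobian determinant of $\psi_f$ at a zero is $\pm f\sin2Y\neq0$, with opposite signs within each pair. There are four zeros per area $(2\pi)^2$, and the periodic cell has scaled area $(2\pi)^2M^2/2$. This gives $2M^2$ zeros, each of winding number $\pm1$. Both the absence of zeros and the number of nondegenerate zeros persist under small $C^1$ perturbations. This completes the proof of the theorem.

To define $\bar N_j$, take a square of side $\pi/2$ in the scaled coordinates. Integrate the absolute winding number of $\Psi_j$ around the square over all positions of its centre, and divide by its area.

Such a square meets at most one pair. The centres for which it contains a given vortex without its partner fill an area $(\pi/2)(2Y)$. Hence

$$
\bar N_j=2M^2\,\frac{2Y(f_j)}{\pi/2}.
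$$

A small $C^1$ perturbation moves each zero only slightly, so Eq. (6) follows as $\varepsilon\to0$. Near the critical point,

$$
s^2\simeq2\sqrt{1-B+B^2}\,(\sigma-\sigma_c),\qquad \sigma-\sigma_c=\frac{\Omega_c-\Omega}{3g}.
$$

For $\sigma_c>1/3$ we have $\Delta\simeq sY'(\sigma_c)/Y(\sigma_c)$, which is Eq. (7).

It remains to check the phase diagram, where $1<B\le7/6$ and $1/3<\sigma_c<0.36$. Condition (4) holds on the whole symmetric branch $0<\sigma<\sigma_c$. On the asymmetric branch, while (4) holds,

$$
\frac{ds}{d\sigma}=\frac{3(\sigma_++\sigma_c-2\sigma)}{2s}>1.
$$

Thus $f_1$ increases and $f_2$ decreases with $\sigma$. Solving $D(f_1)=D(1/3)$ shows that $f_2$ reaches $1/3$ at $\sigma=\sigma_v$, where

$$
f_1=\frac{3B+2-\sqrt{9B^2-12B+12}}{6}<0.384.
$$

Condition (4) therefore holds up to $\sigma_v$ and on an interval beyond it. On that interval $f_2<1/3<f_1$.

### 6. DC counterflow

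For a constant drive take $X=Ut$ and define $\Omega=2q_xU$. The factor $e^{-2i\kappa_xX}$ is now a single exponential. Intercomponent scattering obeys (S2) with $n=(m_3-m_1)/M$ and weight 1, and self-scattering is unchanged.

Rules (R1) and (R3) hold as before. The first condition in (S2) now gives $m_3=m_1$ or $m_3=m_2+M$. Hence $n$ is an integer whenever $k_1,k_2\in M\mathbb L$, and (R2) holds as well.

The same transitions occur among the active modes, so $W$ is unchanged except that $K=G$. The proof used no other property of the weights beyond the boundedness and Hamiltonian form of the coupling. The theorem and Eqs. (5)–(7) therefore hold for DC counterflow, with critical velocity $U_c=\Omega_c/2q_x$.

## References

[1] C. K. Law, C. M. Chan, P. T. Leung and M.-C. Chu, Phys. Rev. A **63**, 063612 (2001).

[2] C. Hamner, J. J. Chang, P. Engels and M. A. Hoefer, Phys. Rev. Lett. **106**, 065302 (2011).

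[3] H. Takeuchi, S. Ishino and M. Tsubota, Phys. Rev. Lett. **105**, 205301 (2010).

[4] W.-C. Yang, M. Tsubota and H.-B. Zeng, Phys. Rev. A **109**, 043303 (2024); arXiv:2311.03418.

[5] I. S. Aranson and L. Kramer, Rev. Mod. Phys. **74**, 99 (2002); J. Keeling and N. G. Berloff, Phys. Rev. Lett. **100**, 250401 (2008).

[6] G. Ruben and D. M. Paganin, arXiv:quant-ph/0612148; T. Mawson, G. Ruben and T. Simula, arXiv:1412.6186.

[7] B. K. Ridley, Proc. Phys. Soc. **82**, 954 (1963).

[8] G. Huang, S. Kuksin and A. Maiocchi, *Time-averaging for weakly nonlinear CGL equations with arbitrary potentials*, arXiv:1411.2143.

[9] A. Hrabski, Y. Pan, G. Staffilani and B. Wilson, *Energy transfer for solutions to the nonlinear Schrödinger equation on irrational tori*, arXiv:2107.01459.

[10] B. Grébert, É. Paturel and L. Thomann, *Beating effects in cubic Schrödinger systems and growth of Sobolev norms*, arXiv:1208.5680.

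[11] D. Henry, *Geometric Theory of Semilinear Parabolic Equations*, Lecture Notes in Mathematics 840 (Springer, 1981), Theorem 5.1.1.
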